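\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Cq}{\mathcal C_q}
\newcommand{\TG}{\mathcal T_G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A dimension-free solution of the dual Minkowski problem]{A Dimension-Free Solution of the Dual Minkowski Problem under Group Actions}
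\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Math Subject Classification}: 52A40, 52A23, 52A07, 60G15}
\thanks{{\it Keywords}: dual Minkowski problem, dual curvature measure, group symmetry, subspace mass inequality, majorizing measure}

\begin{abstract}
Let $q>0$ and let $G$ be a group of orthogonal maps without nonzero fixed points. We show that the support function of a $G$-invariant convex body can be read off from its $q$-th dual curvature measure, on most of that measure, up to factors independent of the dimension. It is given by the Fernique--Talagrand integral of the measure, provided the subspace mass inequality holds with a fixed margin. The same estimates solve the $G$-invariant dual Minkowski problem in every separable Hilbert space and for every $q>0$. A solution exists if and only if the subspace mass inequality holds and the Fernique--Talagrand integral is finite almost everywhere, and it is then unique.
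\end{abstract}

\maketitle

\section{Introduction}

Minkowski problems ask us to recover a convex body from a measure on its outer normals. In the dual Brunn--Minkowski theory the relevant measures were found by Huang, Lutwak, Yang, and Zhang \cite{HLYZ}. For a convex body $K\subset\R^n$ with the origin in its interior and radial function $\rho_K$, the $q$-th dual curvature measure is
\[
\widetilde C_q(K,E)=\frac1n\int_{\alpha_K^*(E)}\rho_K(u)^q\,du,\qquad E\subset S^{n-1}.
\]
Here $\alpha_K^*(E)$ is the set of directions $u$ such that $\rho_K(u)u$ has an outer normal in $E$. The total mass is the dual quermassintegral $\widetilde W_{n-q}(K)$. The dual Minkowski problem asks which measures arise in this way. Its case $q=n$ is the logarithmic Minkowski problem \cite{BLYZ}.

For $0<q<n$ and even data, the problem was settled in \cite{HLYZ,Zhao,BHP,BLYZZ}. Shan \cite{Shan} replaced evenness by invariance under any group $G\subset O(n)$ without nonzero fixed points. He proved that a nonzero finite $G$-invariant measure $\mu$ comes from a $G$-invariant body exactly when
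\begin{equation}\label{eq:shan}
\frac{\mu(S^{n-1}\cap L)}{\mu(S^{n-1})}<\min\Big\{\frac{\dim L}{q},1\Big\}
\end{equation}
for all nonzero proper $G$-invariant subspaces $L$. A weighted version is studied in \cite{BMZ}.

These theorems say that a solution exists, but not what it looks like. Their proofs use John ellipsoids and Blaschke selection, and the resulting bounds depend on $n$. The problem itself does not involve the dimension. Let $X$ be a standard Gaussian vector in $\R^n$, let $\|\cdot\|_K$ be the gauge of $K$, and let $\nu_K$ be the outer unit normal at the random boundary point $X/\|X\|_K$. If $\omega_n$ is the volume of the unit ball, polar coordinates give
\begin{equation}\label{eq:gauss}
\E\big[\|X\|_K^{-q};\ \nu_K\in E\big]=\frac{\E|X|^{-q}}{\omega_n}\,\widetilde C_q(K,E),\qquad 0<q<n.
\end{equation}
For the total mass this representation was used in \cite{BLYZZ}. The left side does not change when $K$ is replaced by $K\times\R$. It is therefore natural to look for a description of the solution that holds in all dimensions at once.

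Two notions are needed. In both, $\mu$ is a probability measure on the unit sphere $S$, and $B(u,r)$ is a closed ball.

\medskip
\noindent\textbf{Chaining functional.} For $u\in S$, put
\[
J_\mu(u)=\int_0^2\sqrt{\log\frac{e}{\mu(B(u,r))}}\,dr\in[2,\infty].
\]
This is the majorizing measure integral of Fernique \cite{Fernique} and Talagrand \cite{Talagrand}.

\medskip
\noindent\textbf{Subspace mass inequality with a margin.} Let $0<\eta<1$. We say that $\mu$ has \emph{margin $\eta$} if
\begin{equation}\label{eq:margin}
\mu\{u\in S:\dist(u,L)\le\eta\}\le(1-\eta)\frac{\dim L}{q}
\end{equation}
for every $G$-invariant subspace $L$ with $1\le\dim L\le q$.

\medskip
Every probability measure satisfying \eqref{eq:shan} has some margin (Lemma~\ref{lem:margin}). Our first theorem says that the support function $h_K$ of the solution is essentially $J_\mu/\sqrt n$.

\begin{theorem}\label{thm:A}
Let $q>0$ and $0<\eta<1$. There are $\delta\in(0,1)$ and $C>0$, depending only on $q$ and $\eta$, with the following property. Let $n>q$, let $G\subset O(n)$ have no nonzero fixed points, and let $K\subset\R^n$ be a $G$-invariant convex body with $\widetilde W_{n-q}(K)=\omega_n$. If $\mu=\widetilde C_q(K,\cdot)/\omega_n$ has margin $\eta$, then
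\[
\int_{S^{n-1}}\left[\frac{J_\mu}{\sqrt n\,h_K}+\Big(\frac{\sqrt n\,h_K}{J_\mu}\Big)^{\delta}\right]d\mu\le C.
\]
In particular, for each $\lambda\ge1$ we have $\lambda^{-1}J_\mu\le\sqrt n\,h_K\le\lambda J_\mu$ outside a set of $\mu$-measure at most $C\lambda^{-\delta}$.
\end{theorem}

Condition \eqref{eq:margin} is empty when $q<1$ or $G$ is irreducible. In these cases the theorem applies to every $G$-invariant body, with constants depending only on $q$. For the ball $J_\mu$ has order $\sqrt n$. For the cube and the regular simplex it has order $\sqrt{\log n}$ at the facet normals. In general the margin cannot be dropped (Remark~\ref{rem:examples}).

Since the estimates are free of the dimension, they survive in a separable Hilbert space. There the left side of \eqref{eq:gauss} defines a measure $\Cq(K,\cdot)$ for each closed convex set $K$ whose gauge at a Gaussian point is positive, finite, and attained at a normal vector. We call these sets \emph{Gaussian convex bodies} (Definition~\ref{def:body}). They include the convex bodies in $\R^n$ with the origin in their interior, and the unit balls of the norms of abstract Wiener spaces. In infinite dimensions, concentration on subspaces is no longer the only obstruction.

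\begin{theorem}\label{thm:B}
Let $H$ be a real separable Hilbert space with unit sphere $S$, let $G\subset O(H)$ be a subgroup without nonzero fixed points, and let $q>0$. Let $\mu$ be a nonzero finite $G$-invariant Borel measure on $S$, and put $\bar\mu=\mu/\mu(S)$. There is a $G$-invariant Gaussian convex body $K$ with $\mu=\Cq(K,\cdot)$ if and only if
\begin{enumerate}
\item[(i)] $\bar\mu(S\cap L)<\dim L/q$ for every nonzero finite-dimensional $G$-invariant subspace $L$, and
\item[(ii)] $J_{\bar\mu}(u)<\infty$ for $\mu$-almost every $u$.
\end{enumerate}
There is at most one such body.
\end{theorem}

In $\R^n$ condition (ii) always holds (Lemma~\ref{lem:lower}), and the solution is bounded exactly when the support of $\mu$ spans $\R^n$. Thus Theorem~\ref{thm:B} contains the characterization \eqref{eq:shan}. In infinite dimensions (ii) can fail while (i) holds for every $q$. No integrability of $J_{\bar\mu}$ is assumed, so the usual entropy $\int\log h_K\,d\mu$ is not available.

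We instead measure the entropy relative to $J_\mu$. The main step is Proposition~\ref{prop:key}, which bounds the dual volume by this relative entropy with a gain in the exponent. Its proof replaces John ellipsoids by covariance operators of level sets. The two chaining lemmas of Section~4 are rescaled forms of classical results. The idea of studying a Gaussian process through the law of its maximizer goes back to Fernique; see \cite[Chapter 3]{TalagrandBook}. Lemma~\ref{lem:small} adapts an argument of Lata{\l}a and Oleszkiewicz \cite{LO}; see also \cite{KV}.

The existence criterion in Theorem~\ref{thm:B} uses only classical tools. Uniqueness, and the extension of the estimates from the constructed solution to every solution, use the centered logarithmic Brunn--Minkowski inequality from the preprint of Liu, Sun, and Xiong \cite{LSX}, which builds on \cite{OpenAI}. We pass from volume to dual volume as Xiong and Yang \cite{XY} did in their work on uniqueness for even data in $\R^n$. The equality case needs a different argument in infinite dimensions. We do not treat the endpoint $q=n$, or groups with nonzero fixed points.

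\section{Preliminaries}

Throughout, $q>0$, $H$ is a real separable Hilbert space, and $G\subset O(H)$ has no nonzero fixed points. ``Invariant'' means $G$-invariant. We write $P_L$ for the orthogonal projection onto $L$. For a closed convex set $K$ containing $0$, the polar is $K^\circ=\{t:\ip xt\le1\text{ for all }x\in K\}$, and $h_K=1/\rho_{K^\circ}$ on $S$. For a bounded function $f:S\to[0,\infty)$, put
\[
\hull f=\overline{\conv}\big(\{0\}\cup\{f(u)u:u\in S\}\big).
\]
Then $\rho_{\hull f}\ge f$.

Let $(X_t)_{t\in H}$ be the centered Gaussian process with $\E X_sX_t=\ip st$. For nonempty $T\subset H$, let $F_T$ be the supremum of $X_t$ over a countable dense subset of $T$. Almost surely, $F_T$ is independent of that subset and is unchanged when $T$ is replaced by its closed convex hull. Put
\[
M(T)=\E F_T,\qquad \sigma(T)=\sup_{t\in T}|t|.
\]
Following \cite{Dudley}, $T$ is a \emph{GB set} if $F_T<\infty$ almost surely. A GB set is relatively compact, has $M(T)<\infty$, and satisfies the concentration inequality
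\begin{equation}\label{eq:conc}
\PP\big(F_T\le M(T)-\lambda\big)\le e^{-\lambda^2/2\sigma(T)^2},\qquad\lambda>0.
\end{equation}
If $0\in T$, then $F_T\ge\max\{X_t,0\}$ for $t\in T$, so
\begin{equation}\label{eq:sigma}
\sigma(T)\le\sqrt{2\pi}\,M(T).
\end{equation}
We refer to \cite{LT,TalagrandBook} for Gaussian processes. For closed convex GB sets,
\begin{equation}\label{eq:determine}
F_T\le F_{T'}\text{ almost surely}\quad\Longrightarrow\quad T\subset T'.
\end{equation}
Indeed, suppose that $t\in T$ and that a unit vector $x$ satisfies $\ip xt>\sup_{s\in T'}\ip xs$. The variable $X_x$ is independent of the process on $x^\perp$, and $X_t>F_{T'}$ when $X_x$ is large enough. This has positive probability.

A \emph{GC set} is a compact set on which the process has a continuous version. We always use that version. It almost surely has a unique maximizer \cite[Lemma 2.6]{KP}. The versions on two GC sets agree on their intersection, as one checks on a countable dense subset. In the same way, closed subsets and finite unions of GC sets are GC, and if $A$ is GC, then so is $[0,k]A=\{\lambda t:0\le\lambda\le k,\ t\in A\}$, with $X_{\lambda t}=\lambda X_t$.

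\begin{definition}\label{def:body}
Let $K\subset H$ be closed and convex with $0\in K$, and put $T=K^\circ$ and $\|X\|_K=F_T$. We call $K$ a \emph{Gaussian convex body} if $0<F_T<\infty$ almost surely, and there are GC sets $T_1\subset T_2\subset\dots\subset T$ with $\PP(F_{T_k}=F_T)\to1$. On the event $F_{T_k}=F_T$, let $t_K$ be the maximizer on $T_k$, and put $\nu_K=t_K/|t_K|$. The \emph{$q$-th dual curvature measure} of $K$ is
\[
\Cq(K,E)=\E\big[\|X\|_K^{-q};\ \nu_K\in E\big],\qquad E\subset S\text{ Borel}.
\]
\end{definition}

Since maximizers on unions of GC sets are unique, $t_K$ does not depend on the sets $T_k$. Hence $\Cq(K,\cdot)$ is invariant if $K$ is, and $\Cq(\lambda K,\cdot)=\lambda^q\Cq(K,\cdot)$. The measure $\Cq(K,\cdot)$ has the same null sets as the law of $\nu_K$. In $\R^n$ it is the left side of \eqref{eq:gauss}.

\begin{lemma}\label{lem:compare}
Let $K$ be a Gaussian convex body, $T=K^\circ$, and let $T'$ be a bounded closed convex set containing $0$. Almost surely, $\rho_T(\nu_K)>0$ and
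\[
F_{T'}\ge\frac{\rho_{T'}(\nu_K)}{\rho_T(\nu_K)}\,F_T .
\]
\end{lemma}

\begin{proof}
We have $0<|t_K|\le\rho_T(\nu_K)$. Put $\lambda=\rho_{T'}(\nu_K)/|t_K|$. For large $k$, the point $\lambda t_K$ lies in the GC set $T'\cap[0,k]T_k$, and the process takes the value $\lambda F_T$ there.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $\mu$ be an invariant probability measure on $S$, and let $H_\mu$ be the closed span of its support.
\begin{enumerate}
\item[(a)] $H_\mu$ is the closure of an increasing union of finite-dimensional invariant subspaces. The strong closure of $G|_{H_\mu}$ is a compact group preserving $\mu$.
\item[(b)] If $\mu=\Cq(K,\cdot)$, then $K^\circ\subset H_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\int u\otimes u\,d\mu$ is compact, is injective on $H_\mu$, and commutes with $G$. Its eigenspaces $V_i\subset H_\mu$ are thus finite-dimensional and invariant, and $G|_{H_\mu}$ lies in the compact group $\prod_iO(V_i)$. Invariance of $\mu$ passes to strong limits by dominated convergence. For (b), apply Lemma~\ref{lem:compare} and \eqref{eq:determine} with $T'=K^\circ\cap H_\mu$.
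\end{proof}

A group and its strong closure have the same closed invariant sets. Lemma~\ref{lem:reduce} therefore allows the following convention whenever $\mu$ is given.

\medskip
\noindent\textbf{Convention for Sections 4--7.} The group $G$ is compact, and $H_1\subset H_2\subset\cdots$ are finite-dimensional invariant subspaces with dense union. The measure $\mu$ is an invariant probability measure on $S$, and $J=J_\mu$. We write $\TG$ for the class of invariant closed convex GB sets $T\ne\{0\}$ with $0\in T$.
\medskip

With $P_N=P_{H_N}$, every GB set $T$ containing $0$ satisfies
\begin{equation}\label{eq:proj}
F_{P_NT}\to F_T\ \text{ almost surely},\qquad M(P_NT)\to M(T).
\end{equation}
Indeed, $X_{P_Nt}\to X_t$ almost surely for each $t$, while $F_{P_NT}$ is at most the martingale $\E[F_T\mid (X_t)_{t\in H_N}]$.

\section{Mass on $G$-invariant subspaces}

We first prove that condition (i) is necessary. The argument is a Gaussian form of the comparison of parallel sections in \cite{BHP,Shan}.

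\begin{theorem}\label{thm:mass}
Let $K$ be an invariant Gaussian convex body such that $\mu=\Cq(K,\cdot)$ is finite. If $L$ is an invariant subspace of dimension $1\le k<\infty$, then
\[
\mu(S\cap L)<\frac kq\,\mu(S).
\]
\end{theorem}

\begin{proof}
Let $T=K^\circ$ and let $D\subset T$ be countable and dense. Let $Y$ be the standard Gaussian vector in $L$ with $X_t=\ip Yt$ for $t\in L$, and let $\gamma$ be its density. For $y\in L$ and $s>0$, put
\[
p(y,s)=\PP\big(\ip yt+X_{P_{L^\perp}t}\le s\text{ for all }t\in D\big),\qquad\chi_s(y)=p(y,s)\gamma(y).
\]
Then $p(Y,s)=\PP(F_T\le s\mid Y)$. The function $p(\cdot,s)$ is invariant. It is log-concave, by Pr\'ekopa's theorem for finite subsets of $D$ and a decreasing limit.

The centroid of $\conv(Gy)$ is a fixed point, so $0\in\conv(Gy)$ and $p(0,s)\ge p(y,s)$. Hence $p(\cdot,s)$ is nonincreasing along rays from $0$. It follows that $\chi_s$ is strictly decreasing along rays as long as it is positive.

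Put $h(y)=\max_{t\in T\cap L}\ip yt$ and $\Theta=\{\theta\in S\cap L:h(\theta)>0\}$. For $\theta\in\Theta$, write $r_s=s/h(\theta)$. On the event $\nu_K\in L$ we have $0<F_T=\ip Y{t_K}\le h(Y)\le F_T$. Polar coordinates in $L$ give
\[
\mu(S\cap L)\le\E\big[h(Y)^{-q};\ F_T\le h(Y)\big]
=\int_\Theta\int_0^\infty s^{-q-1}\chi_s(r_s\theta)\,r_s^k\,ds\,d\theta=:I.
\]
On the other hand,
\begin{align*}
\mu(S)&=q\int_0^\infty s^{-q-1}\int_L\chi_s(y)\,dy\,ds\\
&\ge q\int_\Theta\int_0^\infty s^{-q-1}\int_0^{r_s}\chi_s(r\theta)\,r^{k-1}\,dr\,ds\,d\theta\ \ge\ \frac qk\,I.
\end{align*}
The last inequality is strict if $I>0$. If $I=0$ there is nothing to prove.
\end{proof}

\begin{lemma}\label{lem:margin}
A probability measure satisfying condition \textup{(i)} of Theorem~\ref{thm:B} has margin $\eta$ for some $\eta\in(0,1)$.
\end{lemma}

\begin{proof}
Otherwise there are $\eta_i\to0$ and invariant subspaces $L_i$, of a common dimension $k\ge1$, such that $N_i=\{u\in S:\dist(u,L_i)\le\eta_i\}$ has measure greater than $(1-\eta_i)k/q$. Along a subsequence, orthonormal bases of the $L_i$ converge weakly. Then $P_{L_i}$ converges weakly to an operator $0\le P\le I$ of rank at most $k$ that commutes with $G$.

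The subspace $L=\ker(I-P)$ is invariant, and $\dim L\le k$. If $u\in N_i$ for infinitely many $i$, then $\ip{Pu}u=1$, so $u\in L$. Hence $\mu(S\cap L)\ge\limsup\mu(N_i)\ge k/q$, contradicting (i).
\end{proof}

\section{The chaining functional}

The following two lemmas show that $1/J$ is, on average, the largest radial function that a GB set can have. We write $C_0$ for an absolute constant large enough for both. The first proof uses the method of Garsia, Rodemich, and Rumsey \cite{GRR}.

\begin{lemma}\label{lem:upper}
Suppose that $J<\infty$ almost everywhere, and put $T_*=\hull{1/J}$. Then $T_*\in\TG$ and $M(T_*)\le C_0$. Moreover, there are invariant GC sets $A_1\subset A_2\subset\dots\subset S$ with $\mu(A_k)\to1$.
\end{lemma}

\begin{proof}
Take a jointly measurable version of the process. With $0/0=0$, put
\[
Z=\iint\exp\frac{(X_v-X_w)^2}{4|v-w|^2}\,d\mu(v)\,d\mu(w),\qquad\xi=1+\sqrt{\log Z}.
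\]
Then $Z\ge1$ and $\E Z\le\sqrt2$, so $\E\xi\le2$. For a set $B$ of positive measure, let $X_B$ be the $\mu$-average of $X_v$ over $B$, and let $\ell(B)=\sqrt{\log(e/\mu(B))}$. Suppose that $|v-w|\le d$ for all $v\in B$ and $w\in B'$. Jensen's inequality gives $\exp((X_B-X_{B'})^2/4d^2)\le Z/(\mu(B)\mu(B'))$, and hence
\begin{equation}\label{eq:GRR}
|X_B-X_{B'}|\le2d\,\xi\,\big(\ell(B)+\ell(B')\big).
\end{equation}

Let $r_i=2^{1-i}$ and $J(u,r)=\int_0^r\ell(B(u,s))\,ds$. If $J(u)<\infty$, then $X_{B(u,r_i)}\to X_u$ in $L^2$. Summing \eqref{eq:GRR}, we get almost surely
\begin{equation}\label{eq:chain}
|X_u-X_{B(u,r_j)}|\le8\xi\sum_{i\ge j}r_i\,\ell(B(u,r_{i+1}))\le32\,\xi\,J(u,r_j).
\end{equation}
The barycenter of $\mu$ is a fixed point, so $X_{B(u,2)}=0$. Thus $|X_u|\le32\xi J(u)$, and $M(T_*)\le64$.

Choose $s_{k,i}>0$, decreasing in $k$, with $\mu\{J(\cdot,s_{k,i})>1/i\}\le2^{-k-i}$. Put
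\[
A_k=\{u\in S:J(u,s_{k,i})\le1/i\text{ for all }i\ge1\}.
\]
These sets are invariant and increasing, and $\mu(A_k)\ge1-2^{-k}$. They are closed, since $J(\cdot,r)$ is lower semicontinuous. Balls of a fixed radius centered in $A_k$ have measure bounded below, so $A_k$ is totally bounded, hence compact. If $u,u'\in A_k$ and $|u-u'|\le r_j$, then \eqref{eq:GRR} and \eqref{eq:chain} give
\[
|X_u-X_{u'}|\le38\,\xi\,\big(J(u,r_j)+J(u',r_j)\big).
\]
So the process is almost surely uniformly continuous on a countable dense subset of $A_k$, and $A_k$ is GC.
\end{proof}

The converse rests on Talagrand's majorizing measure theorem \cite{Talagrand}: every compact GB set $T$ carries a probability measure $\pi$ with
\begin{equation}\label{eq:MMT}
\int_0^\infty\sqrt{\log\frac1{\pi(B(t,r))}}\,dr\le c\,M(T)\qquad\text{for all }t\in T,
\end{equation}
where $c$ is an absolute constant.

\begin{lemma}\label{lem:lower}
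For every $T\in\TG$, with the convention $0\cdot\infty=0$,
\[
\int_S\rho_T\,J\,d\mu\le C_0\,M(T).
\]
\end{lemma}

\begin{proof}
Take $\pi$ as in \eqref{eq:MMT}, and let $\pi'$ be the image of $\pi|_{T\setminus\{0\}}$ under $t\mapsto t/|t|$. If $t=\rho_T(u)u\ne0$ and $0<r\le2$, this map sends $B(t,|t|r/4)$ into $B(u,r/2)$. Therefore
\begin{equation}\label{eq:radial}
\rho_T(u)\int_0^2\sqrt{\log\frac1{\pi'(B(u,r/2))}}\,dr\le4c\,M(T).
\end{equation}
For $u$ in the support of $\mu$, put $D_r(u)=\pi'(B(u,r/2))/\mu(B(u,r))$. If $u\in B(v,r/2)$, then $B(v,r/2)\subset B(u,r)$. Hence
\[
\int D_r\,d\mu=\int\int_{B(v,r/2)}\frac{d\mu(u)}{\mu(B(u,r))}\,d\pi'(v)\le1.
\]
Since $1+\log D\le D$, we also have
\[
\sqrt{\log\frac e{\mu(B(u,r))}}\le\sqrt{\log\frac1{\pi'(B(u,r/2))}}+\sqrt{D_r(u)}.
\]
Multiply by $\rho_T(u)$ and integrate in $r$ and $u$. By \eqref{eq:radial}, the result is at most $4cM(T)+2\sigma(T)$. Now use \eqref{eq:sigma}.
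\end{proof}

If $\mu=\Cq(K,\cdot)$ with $K$ invariant, then $\rho_{K^\circ}>0$ almost everywhere by Lemma~\ref{lem:compare}. So Lemma~\ref{lem:lower} shows that condition (ii) is necessary. In $\R^n$, taking $T$ to be the unit ball shows that (ii) always holds.

\section{Estimates for dual volumes}

We use the following case of the Poincar\'e inequality of Cordero-Erausquin, Fradelizi, and Maurey \cite{CFM}. If $\nu$ is the normalized restriction of the standard Gaussian measure $\gamma$ on $\R^N$ to a convex set, and $b$ is its barycenter, then
\begin{equation}\label{eq:CFM}
\Var_\nu|x-b|^2\le2\int|x-b|^2\,d\nu .
\end{equation}

\begin{lemma}\label{lem:small}
Let $T\in\TG$, $M=M(T)$ and $\sigma=\sigma(T)$. Then
\[
\PP(F_T\le sM)\le(2s)^{M^2/100\sigma^2},\qquad s>0.
\]
In particular $F_T>0$ almost surely. The exponent is at least $c_1=1/(200\pi)$.
\end{lemma}

\begin{proof}
By \eqref{eq:proj} we may assume that $\dim H<\infty$, and clearly we may take $s\le1/2$. Put $\psi(\tau)=\log\PP(F_T\le e^\tau)=\log\gamma(e^\tau T^\circ)$. Then
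\[
\psi''(\tau)=\Var_\nu|x|^2-2\int|x|^2\,d\nu,
\]
where $\nu$ is the normalized restriction of $\gamma$ to $e^\tau T^\circ$. The barycenter of $\nu$ is a fixed point, so \eqref{eq:CFM} shows that $\psi$ is concave.

Let $d=M^2/8\sigma^2$. By \eqref{eq:sigma}, $d\ge1/(16\pi)$. Inequality \eqref{eq:conc} gives $\psi(\log(M/2))\le-d$. Markov's inequality gives $\psi(\log(200M))\ge\log0.995\ge-d/2$. So the slope of $\psi$ to the left of $\log(M/2)$ is at least $d/(2\log400)\ge M^2/100\sigma^2$.
\end{proof}

Suppose that $J<\infty$ almost everywhere. For $T\in\TG$, put
\[
\Lambda(T)=\int_S\log_+\frac1{\rho_TJ}\,d\mu .
\]
If $T=K^\circ$, the integrand is $\log_+(h_K/J)$. The factor $1-\eps$ in the next estimate is what gives coercivity.

\begin{proposition}\label{prop:key}
There are $\eps\in(0,1)$ and $C>0$, depending only on $q$ and $\eta$, with the following property. Suppose that $\mu$ has margin $\eta$ and that $J<\infty$ almost everywhere. Then every $T\in\TG$ with $M(T)=1$ satisfies
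\[
\E F_T^{-q}+\E F_T^{-q-\eps}\le C\,e^{(1-\eps)q\Lambda(T)}.
\]
\end{proposition}

\begin{proof}
Assume that $\Lambda(T)<\infty$, and write $P(s)=\PP(F_T\le s)$. Constants $C$ depend only on $q$ and $\eta$. Put
\[
m=\lfloor q\rfloor+1,\qquad\kappa=\min\Big\{\eta,1-\frac qm\Big\},\qquad\eps=\frac{c_1\kappa}{4(q+1)},
\]
and define $R>0$ by $\frac1{100}\big(\eps R/2C_0\big)^2=2m/\kappa$.

\medskip
\noindent\textit{Step 1. Level sets.}
Let $\theta_j=\eps+(j-1)(1-\kappa)/q$ for $1\le j\le m$, and let $\theta_{m+1}=1$. The choice of $\kappa$ and the inequality $\eps<\kappa$ show that the numbers $b_j=\theta_{j+1}-\theta_j$ satisfy
\[
0<b_j\le\frac{1-\kappa}q,\qquad\sum_{j=1}^mb_j=1-\eps.
\]
On $\{J<\infty\}$, put $w=\max\{1,1/(\rho_TJ)\}$. Let $a_j$ be the least number such that $E_j=\{w\le a_j\}$ has measure at least $\theta_j$. Then $1\le a_1\le\dots\le a_m$, and integration of the quantile function of $\log w$ gives
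\begin{equation}\label{eq:quantile}
\sum_{j=1}^mb_j\log a_j\le\Lambda(T).
\end{equation}
Each $E_j$ is invariant, and
\begin{equation}\label{eq:level}
u/J(u)\in a_jT\qquad\text{for }u\in E_j.
\end{equation}
Let $j_0$ be the first $j\le m$ with $\mu(E_j\cap\{J>R\})\ge\eps/2$. If there is none, let $j_0=m+1$.

\medskip
\noindent\textit{Step 2. The levels $j<j_0$.}
Put $E=E_j\cap\{J\le R\}$. Then $\mu(E)\ge\eps/2+(1-\eta)(j-1)/q$. For $u\in E$, the definition of $J$ gives $\mu(B(u,\eta/4))\ge1/N_0$, where $N_0=\exp(16R^2/\eta^2)$. Hence every subset of $E$ is covered by at most $N_0$ balls of radius $\eta/2$ centered in that subset.

Let $\Sigma=\int_Eu\otimes u\,d\mu$ and $\beta=\eps\eta^2/(8N_0)$. Let $L_j$ be the span of the eigenvectors of $\Sigma$ with eigenvalue at least $\beta$. It is invariant, because $\Sigma$ commutes with $G$. We claim that $\dim L_j\ge j$.

Otherwise $\dim L_j\le j-1\le q$. By \eqref{eq:margin}, or trivially if $L_j=\{0\}$, the set $E'=\{u\in E:\dist(u,L_j)>\eta\}$ has measure at least $\eps/2$. So some $u_0\in E'$ satisfies $\mu(E'\cap B(u_0,\eta/2))\ge\eps/(2N_0)$. Let $v$ be the unit vector in the direction of $P_{L_j^\perp}u_0$. Then $\ip uv\ge\eta/2$ on this ball, so $\ip{\Sigma v}v\ge\beta$. This is impossible for $v\in L_j^\perp$, and the claim follows.

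Every unit vector $v\in L_j$ equals $\Sigma y$ for some $y$ with $|y|\le1/\beta$. The vector $\int_Eu\,d\mu$ is a fixed point, so it vanishes, and
\[
v=\int_E\big(\ip uy+|y|\big)\,u\,d\mu(u).
\]
The coefficient lies in $[0,2/\beta]$, and $E\subset Ra_jT$ by \eqref{eq:level}. Hence $v\in(2R/\beta)a_jT$. The same holds for $-v$, so $|X_v|\le Ca_jF_T$.

Since $\dim L_j\ge j$, we can successively choose orthonormal vectors $v_j\in L_j$ for $j<j_0$. The variables $X_{v_j}$ are independent, and therefore
\begin{equation}\label{eq:low}
P(s)\le C\prod_{j<j_0}\min\{1,a_js\}.
\end{equation}

\medskip
\noindent\textit{Step 3. The level $j_0$.}
Suppose that $j_0\le m$. Let $f=1/J$ on $E_{j_0}\cap\{J>R\}$, let $f=0$ elsewhere, and put $T'=\hull f$. By \eqref{eq:level}, $T'\subset a_{j_0}T$, so $T'\in\TG$. We have $\sigma(T')\le1/R$, while Lemma~\ref{lem:lower} gives $M(T')\ge\eps/(2C_0)$. By Lemma~\ref{lem:small} and the choice of $R$,
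\begin{equation}\label{eq:high}
P(s)\le\PP(F_{T'}\le a_{j_0}s)\le C\min\{1,a_{j_0}s\}^{2m/\kappa}\le C\prod_{j=j_0}^m\min\{1,a_js\}^{2/\kappa}.
\end{equation}
If $j_0=m+1$, the final bound holds with an empty product.

\medskip
\noindent\textit{Step 4. Combination.}
Lemma~\ref{lem:small} also gives $P(s)\le(2s)^{c_1}$. Take the geometric mean of this bound, \eqref{eq:high}, and \eqref{eq:low}, with weights $\kappa/2$, $\kappa/2$, and $1-\kappa$. This yields
\[
P(s)\le Cs^{c_1\kappa/2}\prod_{j=1}^m\min\{1,a_js\}^{1-\kappa}\le Cs^{c_1\kappa/2}\prod_{j=1}^m(a_js)^{(1-\eps)qb_j},
\]
because $(1-\eps)qb_j\le1-\kappa$. The total power of $s$ is $c_1\kappa/2+(1-\eps)^2q\ge q+2\eps$. By \eqref{eq:quantile},
\[
P(s)\le C\,e^{(1-\eps)q\Lambda(T)}\,s^{q+2\eps},\qquad0<s\le1.
\]
It remains to use $\E F_T^{-p}\le1+p\int_0^1P(s)s^{-p-1}\,ds$ for $p=q$ and $p=q+\eps$.
\end{proof}

\section{Existence of $G$-invariant solutions}

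In this section and the next, $\mu$ has margin $\eta$ and $J<\infty$ almost everywhere. Constants $C$ depend only on $q$ and $\eta$. For $T\in\TG$ with $\Lambda(T)<\infty$, define
\[
\Phi(T)=\frac1q\log\E F_T^{-q}+\int_S\log(\rho_TJ)\,d\mu .
\]
This is the functional of \cite{HLYZ}, written for the polar body, with the entropy taken relative to $J$. It is finite by Lemma~\ref{lem:lower} and Proposition~\ref{prop:key}, and it is unchanged by dilations. The second term is at most $\int\rho_TJ\,d\mu-\Lambda(T)$, so the same two results give
\begin{equation}\label{eq:coercive}
\Phi(T)\le C-\eps\Lambda(T)\qquad\text{when }M(T)=1.
\end{equation}
The domain of $\Phi$ is nonempty, since $\Lambda(T_*)=0$.

\begin{proposition}\label{prop:EL}
Suppose that $T$ maximizes $\Phi$ and that $\E F_T^{-q}=1$. Then $K=T^\circ$ is an invariant Gaussian convex body, and $\Cq(K,\cdot)=\mu$.
\end{proposition}

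\begin{proof}
Take the sets $A_k$ from Lemma~\ref{lem:upper}, and let $A$ be a nonempty compact invariant subset of some $A_k$. The set $T_A=T\cap[0,\sigma(T)]A$ is GC. For $\tau>0$, put
\[
T^\tau=\overline{\conv}\,(T_A\cup e^{-\tau}T).
\]
Its radial function is at least $\rho_T$ on $A$ and at least $e^{-\tau}\rho_T$ elsewhere. Thus $\Phi(T^\tau)\le\Phi(T)$ implies
\[
\frac1q\log\E\max\{F_{T_A},e^{-\tau}F_T\}^{-q}\le\tau\,(1-\mu(A)).
\]
Divide by $\tau$ and let $\tau\to0$. Dominated convergence gives $\E[F_T^{-q};F_{T_A}<F_T]\le1-\mu(A)$, that is,
\begin{equation}\label{eq:EL}
\E\big[F_T^{-q};\ F_{T_A}=F_T\big]\ge\mu(A).
\end{equation}

The probability measure $F_T^{-q}\,\PP$ is equivalent to $\PP$. So \eqref{eq:EL} with $A=A_k$ shows that $K$ is a Gaussian convex body. Put $\mu'=\Cq(K,\cdot)$. On the event $F_{T_A}=F_T$ we have $\nu_K\in A$. Hence $\mu'(A)\ge\mu(A)$ for all $A$ as above.

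Let $E$ be an invariant Borel set. Each compact subset $A'$ of $E\cap A_k$ lies in the compact invariant set $GA'\subset E\cap A_k$. Inner regularity gives $\mu'(E)\ge\mu(E)$, and taking complements gives equality. Both measures are invariant, so averaging test functions over $G$ shows that $\mu'=\mu$.
\end{proof}

\begin{theorem}\label{thm:exist}
The functional $\Phi$ attains its maximum. Consequently, $\mu=\Cq(K,\cdot)$ for some invariant Gaussian convex body $K$.
\end{theorem}

\begin{proof}
Take a maximizing sequence $T_i$ with $M(T_i)=1$. By \eqref{eq:coercive}, the numbers $\Lambda(T_i)$ are bounded. By Proposition~\ref{prop:key}, the variables $F_{T_i}^{-q}$ are uniformly integrable.

The functions $\dist(\cdot,T_i)$ are convex, invariant, and $1$-Lipschitz, and they vanish at $0$. Since $H$ is separable, a subsequence converges pointwise to a function $d$ with the same properties. The set $T=\{d=0\}$ is closed, convex, and invariant, and it contains $0$. Moreover, $\rho_T\ge\limsup\rho_{T_i}$.

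Each point of $T$ is a limit of points of $T_i$. So for finite $D\subset T$ we have $(F_D-F_{T_i})_+\to0$ in $L^1$. Exhausting a countable dense subset of $T$ gives
\begin{equation}\label{eq:lsc}
M(T)\le1,\qquad(F_T-F_{T_i})_+\to0\ \text{ in }L^1.
\end{equation}

By Lemma~\ref{lem:lower}, the positive parts of $\log(\rho_{T_i}J)$ are uniformly integrable. Fatou's lemma yields
\[
\int\log(\rho_TJ)\,d\mu\ge\limsup_i\int\log(\rho_{T_i}J)\,d\mu\ge-\sup_i\Lambda(T_i)>-\infty.
\]
Thus $T\in\TG$ and $\Lambda(T)<\infty$, and $F_T>0$ almost surely by Lemma~\ref{lem:small}. By \eqref{eq:lsc}, $(F_{T_i}^{-q}-F_T^{-q})_+\to0$ in probability. By uniform integrability the convergence holds in $L^1$, so $\E F_T^{-q}\ge\limsup\E F_{T_i}^{-q}$. Hence $T$ is a maximizer. Dilate it and apply Proposition~\ref{prop:EL}.
\end{proof}

\section{Dimension-free estimates and uniqueness}

Fix $0<t<1$. Let $K_0,K_1$ be closed convex sets in $\R^N$ with the origin in their interiors. Their logarithmic combination is
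\[
[h_{K_0}^{1-t}h_{K_1}^t]=\{x:\ip xv\le h_{K_0}(v)^{1-t}h_{K_1}(v)^t\text{ for all }v\}.
\]
Liu, Sun, and Xiong \cite[Theorem 1.1]{LSX} proved that convex bodies with centroids at the origin satisfy
\begin{equation}\label{eq:LSX}
\big|[h_{K_0}^{1-t}h_{K_1}^t]\big|\ge|K_0|^{1-t}|K_1|^t,
\end{equation}
where $|\cdot|$ is volume. This applies to invariant bodies, whose centroids are fixed points.

We need a version of \eqref{eq:LSX} with an extra parameter. Let $V$ be one of the spaces $H_N$, and let $Y$ be the standard Gaussian vector in $V$ determined by the process. Let $\phi$ be a smooth invariant function on $V$ with $\frac14I\le\nabla^2\phi\le\frac34I$. Put
\[
W_a=\exp\big(\phi(Y)-\phi(e^aY)\big),\qquad a\in\R.
\]
The following proof combines the transfer arguments of \cite{Saroglou} and \cite{XY}.

\begin{lemma}\label{lem:LBM}
Let $f_0,f_1\ge0$ be bounded invariant functions on $S$ with $\hull{f_0},\hull{f_1}\in\TG$, and let $a_0,a_1\in\R$. Put $f_t=f_0^{1-t}f_1^t$, $a_t=(1-t)a_0+ta_1$, and $F_i=F_{\hull{f_i}}$ for $i\in\{0,t,1\}$. Then
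\[
\E\big[W_{a_t}F_t^{-q}\big]\ge\E\big[W_{a_0}F_0^{-q}\big]^{1-t}\,\E\big[W_{a_1}F_1^{-q}\big]^{t}.
\]
\end{lemma}

\begin{proof}
We may assume that $\phi(0)=0$. Work first in a space $H_N\supset V$. Call a triple $(K_0,K_t,K_1)$ of invariant closed convex neighborhoods of $0$ \emph{admissible} if $K_t\supset[h_{K_0}^{1-t}h_{K_1}^t]$. Termwise intersections of admissible triples are admissible.

Let $s_0,s_1>0$ and $s_t=s_0^{1-t}s_1^t$. The sets
\[
K_i=\{x\in H_N:f_i(u)\ip xu\le s_i\text{ for all }u\in S\}
\]
form an admissible triple, since $h_{K_i}(P_Nu)\le s_i/f_i(u)$.

The functions $\phi_1(x)=\phi(P_Vx)$ and $\phi_2(x)=\frac12|x|^2-\phi_1(x)$ are convex and invariant, so they attain their minimum $0$ at the origin. If $\lambda_i,\lambda_i'>0$ depend affinely on $i$, then the triples $e^{-a_i}\{\phi_1\le\lambda_i\}$ and $\{\phi_2\le\lambda_i'\}$ are admissible, by the arithmetic--geometric mean inequality. The sets in the last triple are bounded.

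Apply \eqref{eq:LSX} to the intersection of the three triples. Then integrate against $e^{-\lambda-\lambda'}$, using the Pr\'ekopa--Leindler inequality in $(\lambda,\lambda')$. The numbers
\[
Q_i=(2\pi)^{-\frac12\dim H_N}\int_{K_i}e^{-\phi_1(e^{a_i}x)-\phi_2(x)}\,dx=\E\big[W_{a_i};\ F_{P_N\hull{f_i}}\le s_i\big]
\]
therefore satisfy $Q_t\ge Q_0^{1-t}Q_1^t$.

Each $W_a$ is integrable, and $\hull{f_t}$ is GB because $f_t\le\max\{f_0,f_1\}$. Letting $N\to\infty$ and using \eqref{eq:proj}, we obtain
\[
\E[W_{a_t};F_t\le s_t]\ge\E[W_{a_0};F_0<s_0]^{1-t}\,\E[W_{a_1};F_1<s_1]^t.
\]
Finally, $F^{-q}=q\int_F^\infty s^{-q}\,d\log s$. The Pr\'ekopa--Leindler inequality in $\log s$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:LM}
Let $K$ be an invariant Gaussian convex body with $\Cq(K,\cdot)=\mu$, and let $T=K^\circ$. Let $f\ge0$ be a bounded invariant Borel function, positive almost everywhere, with $\hull f\in\TG$. If $\rho_T/f\in L^p(\mu)$ for some $p>0$, then
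\[
\frac1q\log\E F_{\hull f}^{-q}\le\int_S\log\frac{\rho_T}f\,d\mu .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:LBM} with $f_0=\rho_T$, $f_1=f$, and $a_0=a_1=0$. Lemma~\ref{lem:compare} gives $F_t\ge(f/\rho_T)(\nu_K)^t\,F_T$. Since $\E F_T^{-q}=1$,
\[
\big(\E F_{\hull f}^{-q}\big)^t\le\E F_t^{-q}\le\int(\rho_T/f)^{tq}\,d\mu .
\]
Raise this to the power $1/(tq)$ and let $t\to0$.
\end{proof}

\begin{theorem}\label{thm:estimate}
Let $K$ be an invariant Gaussian convex body with $\Cq(K,\cdot)=\mu$. Put $\delta=\eps/(1+q+\eps)$, with $\eps$ from Proposition~\ref{prop:key}. Then
\[
1\le\E\|X\|_K\le C,\qquad\E\|X\|_K^{-q-\eps}\le C,\qquad\int_S\Big[\frac J{h_K}+\Big(\frac{h_K}J\Big)^\delta\Big]d\mu\le C.
\]
\end{theorem}

\begin{proof}
Let $T=K^\circ$. By Lemma~\ref{lem:lower}, we may apply Lemma~\ref{lem:LM} with $f=1/J$. Together with Jensen's inequality and Lemma~\ref{lem:upper}, this gives
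\[
\int\log(\rho_TJ)\,d\mu\ge-\log M(T_*)\ge-\log C_0.
\]
Hence $\Lambda(T)<\infty$ and $\Phi(T)\ge-\log C_0$.

Put $\widehat T=T/M(T)$. By \eqref{eq:coercive}, $\Lambda(\widehat T)\le C$. Proposition~\ref{prop:key} then bounds both $\E F_{\widehat T}^{-q}=M(T)^q$ and $\E F_{\widehat T}^{-q-\eps}$ by $C$. Jensen's inequality gives $M(T)\ge1$. This proves the first two assertions, and Lemma~\ref{lem:lower} gives $\int J/h_K\,d\mu\le C$.

Lemma~\ref{lem:compare} with $T'=T_*$ gives $(h_K/J)(\nu_K)\le F_{T_*}/F_T$. Since $(q+\delta)/(1-\delta)=q+\eps$, H\"older's inequality yields
\[
\int\Big(\frac{h_K}J\Big)^\delta d\mu\le\E\big[F_T^{-q-\delta}F_{T_*}^\delta\big]\le\big(\E F_T^{-q-\eps}\big)^{1-\delta}M(T_*)^\delta\le C.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:unique}
If $K_0,K_1$ are invariant Gaussian convex bodies with $\Cq(K_0,\cdot)=\Cq(K_1,\cdot)=\mu$, then $K_0=K_1$.
\end{theorem}

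\begin{proof}
Put $f_i=1/h_{K_i}$, and use the notation of Lemma~\ref{lem:LBM} with $t=1/2$. By Theorem~\ref{thm:estimate}, both $f_0/f_1$ and $f_1/f_0$ lie in $L^{\delta/2}(\mu)$. Lemma~\ref{lem:LM}, applied in both orders, gives $\int\log(f_0/f_1)\,d\mu=0$. Applied to $K_0$ and $f_{1/2}$, it then gives $\E F_{1/2}^{-q}\le1$. By Lemma~\ref{lem:LBM},
\[
\E\big[W_aF_0^{-q}\big]\;\E\big[W_{-a}F_1^{-q}\big]\le1\qquad\text{for all }a\in\R,
\]
with equality at $a=0$.

For $|a|\le1$, the derivative $\partial_aW_a$ is bounded by a multiple of $|Y|^2e^{c|a||Y|^2}$, with $c$ absolute. Also $F_i^{-q}\in L^{1+\eps/q}(\PP)$. So we may differentiate at $a=0$, and we obtain
\[
\E\big[(F_0^{-q}-F_1^{-q})\,\ip Y{\nabla\phi(Y)}\big]=0.
\]

Let $D\in L^1(V)$ be the Lebesgue density of the image of $(F_0^{-q}-F_1^{-q})\,\PP$ under $Y$. It is invariant. Let $\psi\in C_c^\infty(V)$ be invariant. Take $\phi=\frac14|y|^2+\tau\psi$ for small $\tau$, and subtract the case $\tau=0$. This gives
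\[
\int_V\ip y{\nabla\psi(y)}\,D(y)\,dy=0.
\]
By averaging over $G$, the identity holds for every $\psi\in C_c^\infty(V)$. Hence $\int\psi(e^ay)D(y)\,dy$ does not depend on $a$. It tends to $0$ as $a\to\infty$, so $D=0$.

Thus $F_0^{-q}-F_1^{-q}$ has conditional expectation zero given the process on each $H_N$. Martingale convergence gives $F_0=F_1$ almost surely, and \eqref{eq:determine} gives $K_0=K_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By homogeneity we may assume that $\mu(S)=1$. Conditions (i) and (ii) are necessary by Theorem~\ref{thm:mass} and Lemma~\ref{lem:lower}. Conversely, suppose that they hold. By Lemma~\ref{lem:margin}, $\mu$ has a margin. After the reduction of Lemma~\ref{lem:reduce}, Theorems~\ref{thm:exist} and \ref{thm:unique} give exactly one solution in $H_\mu$. Its product with $H_\mu^\perp$ is the unique solution in $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
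Let $\lambda_n=(\E|X|^{-q})^{-1/q}$, with $X$ standard Gaussian in $\R^n$. By \eqref{eq:gauss}, $\Cq(\lambda_nK,\cdot)=\mu$. We have
\[
\lambda_n=\sqrt2\,\Big(\frac{\Gamma(n/2)}{\Gamma((n-q)/2)}\Big)^{1/q},
\]
so $\lambda_n/\sqrt n\to1$. For integers $n>q$, this ratio therefore lies between two positive constants depending only on $q$. Apply Theorem~\ref{thm:estimate} to $\lambda_nK$.
\end{proof}

\begin{remark}\label{rem:examples}
The following examples explain the hypotheses.

(a) \emph{The margin is needed.} Fix $1<q<n$, and let $K_r$ be the normalized dilate of $[-r,r]\times[-1,1]^{n-1}$. As $r\to0$, the mass of $\{\pm e_1\}$ tends to $1/q$, and the other normals share the rest equally. So $J_\mu$ stays bounded on the normals, while $h_{K_r}(e_1)/h_{K_r}(e_2)=r\to0$. Hence the constant in Theorem~\ref{thm:A} must depend on $\eta$.

(b) \emph{Condition \textup{(ii)} does not follow from \textup{(i)}.} Let $G$ be the group of coordinate sign changes of $\ell^2$. Let $\mu$ be the invariant probability measure on the orbit of a unit vector $(a_i)$ with all $a_i>0$. The finite-dimensional invariant subspaces are coordinate subspaces, so (i) holds for every $q$. The supremum of the process over the orbit is $\sum a_i|X_{e_i}|$. By Lemmas~\ref{lem:upper} and \ref{lem:lower}, condition (ii) holds if and only if $\sum a_i<\infty$.

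(c) \emph{One cannot require $K^\circ$ itself to be GC.} Let $K=\{x\in\ell^2:|x_i|\le\sqrt{\log(i+1)}\text{ for all }i\}$. By the Borel--Cantelli lemmas, the sequence $|X_{e_i}|/\sqrt{\log(i+1)}$ has upper limit $\sqrt2$ and exceeds $\sqrt2$ infinitely often. Its supremum is thus attained, so $K$ is a Gaussian convex body. But the process on $K^\circ$ is discontinuous at $0$. By uniqueness, $\Cq(K,\cdot)$ has no other origin-symmetric solution.
\end{remark}

\medskip
\noindent\textbf{Question.} The constants in Theorem~\ref{thm:A} depend on $q$. Is there a functional of $\mu$ and $q$ that describes $h_K$ uniformly for $0<q\le n$, and so covers the logarithmic Minkowski problem?

\end{document}
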